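# Random fields with linear regressions: a complete classification on ℤ, and Gaussian rigidity on all other infinite transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc studied random sequences whose mean and second moment at a site, given all other sites, are respectively linear and quadratic in the two neighbours. We determine all laws of such sequences, without assuming stationarity. This settles the two remaining cases: the moment-indeterminate case $q>1$, and the case $q=\infty$, where existence was open. We then show that the non-Gaussian examples are a one-dimensional phenomenon. On $\mathbb Z^d$ with $d\ge2$, and on every infinite vertex-transitive graph of degree at least 3, linear regression with a positive coefficient forces a square-integrable field to be a random harmonic function plus a random multiple of the Gaussian free field. No assumption on conditional variances is needed.

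## 1. Introduction

Let $\Gamma$ be an infinite, connected, locally finite, vertex-transitive graph, and let $a\neq0$. A *harness* on $\Gamma$ is a family $(X_v)$ of square-integrable random variables such that

$$E(X_v\mid X_u,\ u\ne v)=a\sum_{u\sim v}X_u\qquad\text{for all }v. \tag{1}$$

Bryc [1] considered $\Gamma=\mathbb Z$ with the additional condition

$$E(X_k^2\mid X_j,\ j\ne k)=Q(X_{k-1},X_{k+1})\qquad\text{for all }k,\tag{2}$$

where $Q(x,y)=A(x^2+y^2)+Bxy+C+D(x+y)$.

For $0<|\rho|<1$, a **$(\rho,Q)$-field** is a sequence satisfying (1) with $a=\rho/(1+\rho^2)$, and (2), with $EX_0^2=1$ and $\sup_kEX_k^2<\infty$. This class contains all the standardized fields of [1] and [4]. The number $\rho$ turns out to be the correlation of neighbours.

For real $q\ne\rho^{-4}$ put

$$Q_q(x,y)=a^2(x+y)^2+\frac{(1-\rho^2)^2+(q-1)a^2(y-\rho^2x)(x-\rho^2y)}{1-q\rho^4},$$

and let $Q_\infty=\lim_{q\to\infty}Q_q$. Bryc's parameter is $R=(1+q)(1-\rho^4)/(1-q\rho^4)$.

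### 1.1 Previous results

The main theorem of [1] (Theorem 3.2) assumes $Q=Q_q$ and equal marginals. It identifies the marginal law for $-1\le q\le1$, and shows that the moments do not determine it for $q>1$. After the refinements [2, 3], the best results on $\mathbb Z$ are as follows.

* Matysiak and Szabłowski [4] showed that necessarily $D=0$, and either $B=0$ or $Q=Q_q$. They treated the case $B=0$, and proved the Markov property and uniqueness of the whole law for $-1<q\le1$.
* For $q>1$, Bryc, Matysiak and Szabłowski [5] showed that $q=|\rho|^{-2/m}$ with $m\in\mathbb N$ is necessary. Szabłowski [6] found the supports of the transition probabilities, verified the Chapman–Kolmogorov equations and deduced existence. These papers do not determine the possible laws, or the possible marginals.
* For $q=\infty$, [4, Theorem 2] shows that no field exists with $(X_k^2)$ uniformly integrable. The general case was left open.

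On $\mathbb Z^d$, harnesses were introduced by Hammersley [9], and Williams [10] constructed Gaussian ones; see the account in [11]. Related Gaussian characterizations, by Bryc and Plucińska [12] for sequences and by Aru and Woessner [13] for the continuum free field, assume non-random conditional variances. I know of no earlier classification of harnesses on $\mathbb Z^d$, $d\ge2$.

### 1.2 The classification on ℤ

For $q>1$ put $\delta=\frac12\log q$ and $c=2/\sqrt{q-1}$. Define a Markov kernel and a weight on $\mathbb R$ by

$$K(z,z\pm\delta)=\frac{e^{\mp z}}{2\cosh z},\qquad w(z)=e^{-z^2/\delta}\cosh z .$$

Then

$$w(z)K(z,z')=w(z')K(z',z), \tag{3}$$

since both sides equal $\frac12e^{-z-z^2/\delta}$ when $z'=z+\delta$.

For $\theta\in\mathbb R/2\delta\mathbb Z$, let $\pi_\theta$ be the probability measure on $\theta+2\delta\mathbb Z$ with masses proportional to $w$. By (3), $\pi_\theta K=\pi_{\theta+\delta}$. Let $P_\theta$ be the law of the Markov chain $(Z_k)_{k\in\mathbb Z}$ with kernel $K$ and $Z_k\sim\pi_{\theta+k\delta}$. Up to a change of variable, the $\pi_\theta$ are the measures of Ismail and Masson [8]. The chain appears in the work of Borodin and Corwin on dynamic ASEP [7].

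**Theorem A.** *Let $0<|\rho|<1$. A $(\rho,Q)$-field exists if and only if $Q$ is in the following list, and the list gives all possible laws.*

**(i)** *$Q=A(x^2+y^2)+1-2A$ with $A\in\mathbb R$. Then $X_k=\eta\varepsilon_k$, where $\varepsilon$ is the stationary symmetric $\pm1$ Markov chain with correlation $\rho$, and $\eta\ge0$ is independent of $\varepsilon$. If $A\ne\frac12$, then $\eta=1$. If $A=\frac12$, the only constraint is $E\eta^2=1$.*

**(ii)** *$Q=Q_q$ with $-1<q\le1$. The law is unique: it is the stationary $q$-Gaussian Markov chain of [1, §8].*

**(iii)** *$Q=Q_q$ with $q=|\rho|^{-2/m}$, $m\in\{1,2,\dots\}$. The laws are in bijection with the probability measures $\nu$ on the circle $\mathbb R/2\delta\mathbb Z$, through*

$$X_k=(\operatorname{sgn}\rho)^k\,c\sinh Z_{mk},\qquad Z\sim\int P_\theta\,\nu(d\theta).$$

*The field is stationary if and only if $\nu$ is invariant under $\theta\mapsto(\operatorname{sgn}\rho)(\theta+m\delta)$.*

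**(iv)** *$Q=Q_\infty$. The laws are in bijection with the laws of pairs $(\alpha,\beta)$ such that $E|\alpha\beta|=1$ and, almost surely, either $\alpha\beta<0$ or $\alpha=\beta=0$. On $\{\alpha=\beta=0\}$ the field is zero. Otherwise*

$$X_k=\begin{cases}\alpha\rho^{-k},&k<\zeta,\\ \beta\rho^{k},&k\ge\zeta,\end{cases}\qquad P(\zeta>k\mid\alpha,\beta)=\frac{|\beta|}{|\alpha|\rho^{-2k}+|\beta|},$$

*for an integer-valued random variable $\zeta$.*

Cases (i) and (ii), and the restrictions on $Q$, are essentially the results of [1, 4, 5]. We include short proofs so that the classification is self-contained. **The classification in (iii), and both existence and classification in (iv), are new.**

Case (iii) replaces Bryc's conclusion "not determined by moments" by an exact list. In case (iv), $X_k\to0$ almost surely while $EX_k^2=1$. So the uniform integrability assumption in [4, Theorem 2] cannot be dropped.

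### 1.3 Rigidity on all other graphs

Let $a>0$ and put $(Jf)_v=f_v-a\sum_{u\sim v}f_u$. Call $f$ *harmonic* if $Jf=0$. For a set $U$ of vertices let

$$G_U(u,v)=\sum_{n\ge0}a^n\,\#\{\text{walks of length $n$ from $u$ to $v$ inside }U\},\qquad G=G_\Gamma .$$

If $G$ is finite, the *Gaussian free field* $\Phi$ is the centred Gaussian field with covariance $G$. On $\mathbb Z^d$, $G$ is finite exactly when $2da<1$, or when $2da=1$ and $d\ge3$.

**Theorem B.** *Let $\Gamma$ have degree at least 3 (equivalently, $\Gamma\neq\mathbb Z$), and let $a>0$. If $G$ is infinite, every harness is almost surely harmonic. If $G$ is finite, a square-integrable field is a harness if and only if it has the law of*

$$h+\sigma\Phi,$$

*where $h$ is a square-integrable random harmonic function, $\sigma\ge0$ is a square-integrable random variable, and $\Phi$ is a Gaussian free field independent of $(h,\sigma)$.*

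The new content is the "only if" statement for finite $G$. It assumes no stationarity, no uniform moment bound and nothing about conditional variances.

On a bipartite graph such as $\mathbb Z^d$, changing the sign of $X$ on one class of vertices changes $a$ to $-a$. There the theorem covers every $a\ne0$.

**Corollary C.** *In the setting of Theorem B with $G$ finite, suppose that for one vertex $v$ the conditional second moment $E(X_v^2\mid X_u,u\neq v)$ is a continuous function of finitely many coordinates. Then $\sigma$ is constant. If also $a\deg\Gamma<1$ and $\sup_vEX_v^2<\infty$, then $X$ is a constant multiple of the Gaussian free field.*

Thus the analogue of Bryc's problem on $\mathbb Z^d$, $d\ge2$, has only the Gaussian solution.

## 2. Second moments of a harness

In this section $a>0$, and $\Gamma=\mathbb Z$ is allowed. All $\sigma$-fields are completed, and $\Lambda,S$ denote finite sets of vertices. Put

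$$\mathcal O_\Lambda=\sigma(X_v:v\notin\Lambda),\qquad \mathcal K_S=\bigcap_\Lambda\mathcal O_{\Lambda\setminus S},\qquad \mathcal T=\mathcal K_\emptyset ,$$

and write $\mathcal O_v=\mathcal O_{\{v\}}$. So $\mathcal T$ is the tail $\sigma$-field. The field $\mathcal K_S$ increases with $S$, and contains both $\mathcal T$ and $\sigma(X_v:v\in S)$.

Let $\xi=JX$, so that (1) reads $E(\xi_v\mid\mathcal O_v)=0$. The field $h=E(X\mid\mathcal T)$ is harmonic. Put $\tilde X=X-h$; then $J\tilde X=\xi$.

The next lemma is a conditional form of the classical Green function computation for harnesses.

**Lemma 1.**

(a) *If $u,v$ lie in a finite connected set $\Lambda$, then $E(\xi_u^2\mid\mathcal O_\Lambda)=E(\xi_v^2\mid\mathcal O_\Lambda)$. Hence $E(\xi_v^2\mid\mathcal K_S)$ is the same for all $v$ in one component of $S^c$. In particular, $\sigma^2:=E(\xi_v^2\mid\mathcal T)$ and $\kappa:=E\xi_v^2$ do not depend on $v$.*

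(b) *If $\kappa>0$, then $G$ is finite, and for $u,v\in\Lambda$,*
$$\operatorname{Cov}(X_u,X_v\mid\mathcal O_\Lambda)=G_\Lambda(u,v)\,E(\xi_v^2\mid\mathcal O_\Lambda).$$

(c) *If $\kappa>0$ and $u,v\notin S$, then $E(\tilde X_v\mid\mathcal K_S)$ is a linear combination of the $\tilde X_y$, $y\in S$, with non-random coefficients, and*
$$\operatorname{Cov}(\tilde X_u,\tilde X_v\mid\mathcal K_S)=G_{S^c}(u,v)\,E(\xi_v^2\mid\mathcal K_S).$$
*In particular, $E(\tilde X_u\tilde X_v\mid\mathcal T)=\sigma^2G(u,v)$.*

*Proof.* (a) If $u\sim v$, then $\xi_v+a\xi_u$ is $\mathcal O_u$-measurable. So $E(\xi_u\xi_v\mid\mathcal O_u)=-aE(\xi_u^2\mid\mathcal O_u)$. The same holds with $u$ and $v$ exchanged. Condition both identities on $\mathcal O_\Lambda$ and move along a path in $\Lambda$. For the second assertion, note that $\mathcal K_S\subset\mathcal O_\Lambda$ whenever $\Lambda\subset S^c$.

(b) Let $X^\Lambda=X-E(X\mid\mathcal O_\Lambda)$. This field vanishes off $\Lambda$ and satisfies $JX^\Lambda=\xi$ on $\Lambda$. Let $\Sigma$ be its conditional covariance matrix on $\Lambda$ given $\mathcal O_\Lambda$, and let $J_\Lambda$ be the $\Lambda\times\Lambda$ block of $J$.

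For $u\in\Lambda$, the variables $X^\Lambda_u-\xi_u$ and $X_v^\Lambda$ ($v\ne u$) are $\mathcal O_u$-measurable. Hence

$$(J_\Lambda\Sigma)(u,v)=E(\xi_uX_v^\Lambda\mid\mathcal O_\Lambda)=\mathbf 1_{u=v}\,E(\xi_v^2\mid\mathcal O_\Lambda).$$

Taking expectations gives $J_\Lambda\,E\Sigma=\kappa I$, so $J_\Lambda$ is positive definite. By the Perron–Frobenius theorem, the nonnegative symmetric matrix $I-J_\Lambda$ then has spectral radius less than 1. Thus $J_\Lambda^{-1}=G_\Lambda$, and the formula follows.

Also $\kappa G_\Lambda(v,v)\le EX_v^2$ and $G_\Lambda(u,v)^2\le G_\Lambda(u,u)G_\Lambda(v,v)$. Since $G_\Lambda\uparrow G$ as $\Lambda\uparrow\Gamma$, $G$ is finite.

(c) Take $\Lambda\supset S\cup\{u,v\}$. The field $f=E(X^\Lambda\mid\mathcal O_{\Lambda\setminus S})$ satisfies $Jf=0$ on $\Lambda\setminus S$, equals $X^\Lambda$ on $S$, and vanishes off $\Lambda$. Therefore

$$E(X_v\mid\mathcal O_{\Lambda\setminus S})-E(X_v\mid\mathcal O_\Lambda)=\sum_{y\in S}\Big(a\sum_{z\sim y,\ z\in\Lambda\setminus S}G_{\Lambda\setminus S}(v,z)\Big)X_y^\Lambda .$$

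Let $\Lambda\uparrow\Gamma$. By reverse martingale convergence, the left side tends to $E(\tilde X_v\mid\mathcal K_S)$, and $X^\Lambda_y\to\tilde X_y$. The coefficients increase to finite limits. The covariance formula is the limit of (b) applied to $\Lambda\setminus S$. ∎

**Lemma 2.** *Let $0<|r|<1$ and $0<\gamma\le\frac12\min(|r|,1-r^2)$. For all real $x,y$ and every nondecreasing $f\ge0$ on $[0,\infty)$,*

$$\gamma^2x^2f(|x|)\le(y-rx)^2f(|x|)+(x-ry)^2f(|y|/\gamma). \tag{4}$$

*Consequently, if $E((N'-rN)^2\mid N)$ and $E((N-rN')^2\mid N')$ are bounded, then the random variables $N,N'$ have all moments.*

*Proof.* If $|y-rx|\ge\gamma|x|$, the first term on the right suffices. Otherwise $|y|\ge\gamma|x|$ and
$$|x-ry|=|(1-r^2)x-r(y-rx)|\ge\gamma|x|,$$
so the second term suffices.

With $f(t)=t^p$ we get $E|N|^{p+2}\le\text{const}\cdot(E|N|^p+E|N'|^p)$, and likewise for $N'$. Induct from $p=0$. ∎

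Integrability statements of this kind are known; compare [1, Corollary 5.1]. We need the pointwise form (4) to obtain *uniform* integrability.

## 3. Proof of Theorem B and Corollary C

Suppose $G$ is finite. Since $JG=I$, the variable $(J\Phi)_v$ is standard normal and independent of $(\Phi_u)_{u\ne v}$. Hence $h+\sigma\Phi$ is a harness.

Conversely, let $X$ be a harness. If $\kappa=0$, then $X$ is harmonic and we are done. Assume $\kappa>0$. Then $G$ is finite, and by transitivity $g=G(v,v)$ does not depend on $v$.

Call $(v,S)$ an **exposed pair** if $S$ is finite and $v$ lies in an infinite component of $S^c$. We show that for exposed pairs, the conditional variance of $X_v$ given $\mathcal K_S$ is a constant times $\sigma^2$. We then show that the conditional law is Gaussian. The assumption on the degree is used in Steps 1 and 3.

### Step 1. The family $(\xi_v^2)$ is uniformly integrable

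Fix a vertex $o$. For $v\ne o$, take a geodesic $o=v_0,\dots,v_n=v$. The vertex $v_{n-1}$ has at most two neighbours on it, so it has a neighbour $u$ off it. Then $u$ is joined to $o$ by a path avoiding $v$, and $v$ is joined to $o$ by a path avoiding $u$.

By Lemma 1(c), $E(\tilde X_u\mid\mathcal K_{\{v\}})=r\tilde X_v$ for a constant $r$. Multiplying by $\tilde X_v$ and taking expectations gives $r=G(u,v)/g$. By Lemma 1(a) and (c),

$$E\big((\tilde X_u-r\tilde X_v)^2\mid\mathcal K_{\{v\}}\big)=G_{\{v\}^c}(u,u)\,E(\xi_o^2\mid\mathcal K_{\{v\}}), \tag{5}$$

where $1\le G_{\{v\}^c}(u,u)\le g$. The same holds with $u$ and $v$ exchanged.

Taking expectations in (5) gives $1-r^2\ge1/g$. The walk $u,v_{n-1},v$ gives $r\ge a^2/g$. So Lemma 2 applies with $\gamma=\min(a^2,1)/(2g)$, which does not depend on $v$. Use (4) with $f=\mathbf 1_{(t,\infty)}$, and then (5) in both directions:

$$\gamma^2E(\tilde X_v^2;|\tilde X_v|>t)\le g\,E(\xi_o^2;|\tilde X_v|>t)+g\,E(\xi_o^2;|\tilde X_u|>\gamma t).$$

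Both events have probability at most $\kappa g/(\gamma t)^2$, and $\xi_o^2$ is one fixed integrable variable. So the right side tends to 0 as $t\to\infty$, uniformly in $v$. Thus $(\tilde X_v^2)$ is uniformly integrable. Since $\xi=J\tilde X$, so is $(\xi_v^2)$.

### Step 2. For every exposed pair, $E(\xi_v^2\mid\mathcal K_S)=\sigma^2$

By Step 1 and the Dunford–Pettis theorem, the component of $v$ in $S^c$ contains distinct vertices $y_n$ such that $\xi_{y_n}^2$ converges weakly in $L^1$ to some $\chi$.

For each $\Lambda$, the sequence eventually lies in $L^1(\mathcal O_\Lambda)$, which is weakly closed. So $\chi$ is $\mathcal T$-measurable. By Lemma 1(a),

$$E(\xi_v^2\mid\mathcal K_S)=E(\xi_{y_n}^2\mid\mathcal K_S)\longrightarrow E(\chi\mid\mathcal K_S)=\chi\quad\text{weakly}.$$

Thus $E(\xi_v^2\mid\mathcal K_S)=\chi$. Conditioning on $\mathcal T$ gives $\chi=\sigma^2$.

### Step 3. Every exposed pair has a partner

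We claim that if $(v,S)$ is exposed, then the component $U$ of $v$ in $S^c$ contains a vertex $u\ne v$ such that both $(v,S\cup\{u\})$ and $(u,S\cup\{v\})$ are exposed.

The graph $U$ is infinite, connected and locally finite. So it contains a ray from $v$ that is geodesic in $U$. All but finitely many vertices of this ray have no neighbour in $S$. Each such vertex has at most two neighbours on the ray, so it has a neighbour in $U$ off the ray. By local finiteness, infinitely many $u\in U$ lie off the ray. For each of them, $(v,S\cup\{u\})$ is exposed.

Deleting the finite set $S\cup\{v\}$ from $\Gamma$ leaves finitely many components. So only finitely many vertices lie in finite components, and we choose $u$ outside them.

### Step 4. Residuals at exposed pairs are Gaussian

This moment induction is in the spirit of [12].

On $\{\sigma=0\}$ we have $\tilde X=0$ by Lemma 1(c). Condition on the tail event $\{\sigma>0\}$ and put $\Phi=\tilde X/\sigma$. Then $E(\Phi_u\Phi_v\mid\mathcal T)=G(u,v)$. For an exposed pair define

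$$N(v,S)=\frac{\Phi_v-E(\Phi_v\mid\mathcal K_S)}{\sqrt{G_{S^c}(v,v)}}.$$

By Lemma 1(c) and Step 2, it has conditional mean 0 and conditional variance 1 given $\mathcal K_S$.

Fix an exposed pair $(v,S)$ with partner $u$. Write $N=N(v,S)$ and $N'=N(u,S)$. Then

$$r:=E(NN'\mid\mathcal K_S)=\frac{G_{S^c}(u,v)}{\sqrt{G_{S^c}(u,u)\,G_{S^c}(v,v)}}$$

is non-random. It is positive because $u$ and $v$ lie in one component of $S^c$.

By Lemma 1(c), $E(N\mid\mathcal K_{S\cup\{u\}})$ is a constant multiple of $N'$ plus a $\mathcal K_S$-measurable term. Conditioning on $\mathcal K_S$ shows that this term is zero. Multiplying by $N'$ and taking expectations shows that the multiple is $r$. So $N-rN'$ is a positive multiple of $N(v,S\cup\{u\})$. Comparing variances gives $r<1$ and

$$N=rN'+\sqrt{1-r^2}\,N(v,S\cup\{u\}),\qquad N'=rN+\sqrt{1-r^2}\,N(u,S\cup\{v\}), \tag{6}$$

the second identity by symmetry. By Lemma 2, $N$ has all moments. This holds for every exposed pair.

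Let $\mathrm{He}_n$ be the monic Hermite polynomials, so that $\mathrm{He}_{n+1}=x\,\mathrm{He}_n-n\,\mathrm{He}_{n-1}$. We prove by induction on $n\geq1$ that

$$E\big(\mathrm{He}_n(N(v,S))\mid\mathcal K_S\big)=0\quad\text{for all exposed pairs }(v,S). \tag{7}$$

This holds for $n=1,2$. Assume it holds up to some $n\ge2$. Recall the addition formula

$$\mathrm{He}_n\big(rx+\sqrt{1-r^2}\,z\big)=\sum_{j=0}^n\binom nj r^{n-j}(1-r^2)^{j/2}\,\mathrm{He}_{n-j}(x)\,\mathrm{He}_j(z).$$

Together with (6) and the induction hypothesis, it gives

$$E(\mathrm{He}_n(N)\mid\mathcal K_{S\cup\{u\}})=r^n\mathrm{He}_n(N'),\qquad E(\mathrm{He}_n(N')\mid\mathcal K_{S\cup\{v\}})=r^n\mathrm{He}_n(N).$$

Put $b=E(N\,\mathrm{He}_n(N)\mid\mathcal K_S)$ and $b'=E(N'\,\mathrm{He}_n(N')\mid\mathcal K_S)$. Compute $E(N'\,\mathrm{He}_n(N)\mid\mathcal K_S)$ in two ways, conditioning first on $\mathcal K_{S\cup\{v\}}$ or on $\mathcal K_{S\cup\{u\}}$. This gives $rb=r^nb'$. By symmetry, $rb'=r^nb$.

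Since $0<r<1$ and $n\ge2$, we get $b=0$. The recurrence now gives (7) for $n+1$.

The normal law is determined by its moments. So $N(v,S)$ is standard normal and independent of $\mathcal K_S$.

### Step 5. Conclusion

Every nonempty finite set $F$ contains a vertex $v$ with $(v,F\setminus\{v\})$ exposed: take a ray starting in $F$, and let $v$ be its last vertex in $F$.

By Lemma 1(c) and Step 4, $\Phi_v$ is a fixed linear combination of $(\Phi_y)_{y\in F\setminus\{v\}}$ plus a centred Gaussian variable independent of $\mathcal K_{F\setminus\{v\}}$. By induction on $|F|$, the vector $(\Phi_y)_{y\in F}$ is centred Gaussian and independent of $\mathcal T$. Its covariance is $G$.

Therefore, given $\mathcal T$, the field $X$ is Gaussian with mean $h$ and covariance $\sigma^2G$. This also holds on $\{\sigma=0\}$. Since $h$ and $\sigma$ are $\mathcal T$-measurable, Theorem B follows. ∎

*Proof of Corollary C.* If $\kappa=0$, then $\sigma=0$. Otherwise, the conditional law just found gives $\operatorname{Var}(X_v\mid\mathcal O_v)=\sigma^2$. So $\sigma^2=f\big((X_y)_{y\in S}\big)$ for some finite $S$ and continuous $f$.

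Given $\mathcal T$, on the event $\{\sigma>0\}$, the vector $(X_y)_{y\in S}$ is Gaussian. It is nondegenerate because $JG=I$. Its law has full support and $f$ is almost surely constant under it. So $f$ is constant, and hence so is $\sigma$.

Finally, $\sup_v\|h_v\|_2\le a\deg\Gamma\cdot\sup_v\|h_v\|_2$. Under the additional assumptions this forces $h=0$. ∎

## 4. Proof of Theorem A

### 4.1 Consequences of the linear regression

Let $X$ satisfy (1) on $\mathbb Z$ with $a=\rho/(1+\rho^2)$, $EX_0^2=1$ and $\sup_kEX_k^2<\infty$. Assume first that $\rho>0$.

Harmonic sequences are linear combinations of $\rho^k$ and $\rho^{-k}$. So a random harmonic sequence that is bounded in $L^2$ vanishes. Hence $h=0$ and $\kappa>0$. Since $G(j,k)=\frac{1+\rho^2}{1-\rho^2}\rho^{|j-k|}$, Lemma 1(c) gives

$$\kappa=\frac{1-\rho^2}{1+\rho^2},\qquad EX_jX_k=\rho^{|j-k|},\qquad E(X_k\mid\mathcal T)=0,\qquad E(X_k^2\mid\mathcal T)=\frac{\sigma^2}{\kappa}. \tag{8}$$

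We use the time scale that is standard for quadratic harnesses [14]. Put $t_k=\rho^{-2k}$ and $Y_{t_k}=\rho^{-k}X_k$. From now on $s,t,u$ range over $\{t_k\}$. Harmonic sequences become affine functions of $t$, and $EY_sY_t=\min(s,t)$.

For $(s,t,u)=(t_i,t_k,t_j)$ with $i<k<j$, put

$$\mathcal O_{s,u}=\mathcal O_{\{i+1,\dots,j-1\}},\qquad V_{s,u}=\kappa^{-1}E(\xi_k^2\mid\mathcal O_{s,u}).$$

By Lemma 1(a), $V_{s,u}$ does not depend on $k$. We have

$$E(Y_t\mid\mathcal O_{s,u})=\frac{(u-t)Y_s+(t-s)Y_u}{u-s},\qquad \operatorname{Var}(Y_t\mid\mathcal O_{s,u})=\frac{(u-t)(t-s)}{u-s}V_{s,u}. \tag{9}$$

The first formula holds because the conditional mean is affine in $t$. The second is Lemma 1(b), with the constant identified by taking expectations.

The substitution $X_k\mapsto(-1)^kX_k$, $\rho\mapsto-\rho$ preserves $Y$ and $\xi_k^2$. So these facts hold for both signs of $\rho$.

Let $\mathcal F_k=\sigma(X_j:j\le k)$, and let $M_k=\kappa^{-1}E(\xi_j^2\mid\mathcal F_k)$ for any $j>k$. This does not depend on $j$, so $M$ is a martingale. Condition (9) on $\mathcal F_i$ and let $u\to\infty$. Since $Y_u/u\to0$ in $L^2$, we get $E(Y_t\mid\mathcal F_i)=Y_s$ and $E((Y_t-Y_s)^2\mid\mathcal F_i)=(t-s)M_i$. That is, for $n\ge0$,

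$$E(X_{k+n}\mid\mathcal F_k)=\rho^nX_k,\qquad E(X_{k+n}^2-M_{k+n}\mid\mathcal F_k)=\rho^{2n}(X_k^2-M_k). \tag{10}$$

Next define

$$\Pi_{s,u}=\frac{(Y_u-Y_s)(uY_s-sY_u)}{(u-s)^2},\qquad W_{s,u}=\Pi_{s,u}+\frac{s}{u-s}V_{s,u}.$$

**Lemma 3.** *Condition (2) with $Q=Q_q$ is equivalent to*

$$V_{s,u}-1=(q-1)W_{s,u}\quad(q\text{ finite}),\qquad\quad W_{s,u}=0\quad(q=\infty) \tag{11}$$

*for all $(s,u)=(t_{k-1},t_{k+1})$. In that case (11) holds for all $(s,u)=(t_i,t_j)$ with $j\ge i+2$.*

For $q=\infty$, the extension to longer intervals is a lemma of [4].

*Proof.* Let $(s,u)=(t_{k-1},t_{k+1})$, $x=X_{k-1}$ and $y=X_{k+1}$. Then

$$\kappa V_{s,u}=\operatorname{Var}(X_k\mid\mathcal O_k),\qquad \Pi_{s,u}=\frac{a^2(y-\rho^2x)(x-\rho^2y)}{(1-\rho^2)^2},\qquad\frac s{u-s}=\frac{\rho^4}{1-\rho^4}.$$

Substituting these gives the equivalence.

For a longer interval, take $t=t_{i+2}<u$ and put $\Delta=(Y_t-Y_s)/(t-s)$. Then $\Pi_{s,t}=Y_s\Delta-s\Delta^2$. By (9), given $\mathcal O_{s,u}$, the variable $\Delta$ has mean $(Y_u-Y_s)/(u-s)$ and variance $\big(\frac1{t-s}-\frac1{u-s}\big)V_{s,u}$. Since $E(V_{s,t}\mid\mathcal O_{s,u})=V_{s,u}$, it follows that $E(W_{s,t}\mid\mathcal O_{s,u})=W_{s,u}$. Now condition (11) for $(s,t)$ on $\mathcal O_{s,u}$. ∎

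For finite $q$ and $u\ne qs$, formulas (9) and (11) give

$$\operatorname{Var}(Y_t\mid\mathcal O_{s,u})=\frac{(u-t)(t-s)}{u-qs}\big(1+(q-1)\Pi_{s,u}\big).$$

This depends only on $s,t,u,q,Y_s,Y_u$. We therefore have the following *subsampling property*: if $X$ is a $(\rho,Q_q)$-field and $q\rho^{4m}\ne1$, then $(X_{mk})_k$ is a $(\rho^m,Q_q)$-field, where $Q_q$ is now formed with $\rho^m$.

### 4.2 The possible polynomials $Q$

Let $X$ be a $(\rho,Q)$-field. Since $Q$ is symmetric, the reversed sequence $(X_{-k})$ is one too. Taking expectations in (2) gives $C=1-2A-B\rho^2$. Put

$$\tau=A(1+\rho^4)+B\rho^2-\rho^2 .$$

Condition (2) at site $k+1$ on $\mathcal F_k$ and use (10):

$$\tau(X_k^2-M_k)+D(1+\rho^2)X_k+C(1-M_k)=0 .$$

Write this identity at time $k+n$ and condition on $\mathcal F_k$. The three terms are multiplied by $\rho^{2n}$, $\rho^n$ and $1$. Since $\rho^2,\rho,1$ are distinct, each term vanishes:

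$$D=0,\qquad\tau(X_k^2-M_k)=0,\qquad C(M_k-1)=0. \tag{12}$$

The polynomials with $D=\tau=0$ and $C=1-2A-B\rho^2$ form a line. On it $C=(1-\rho^2)(1-A(1+\rho^2))$, so $C$ parametrizes it. Each $Q_q$ lies on this line, with $C=(1-\rho^2)^2/(1-q\rho^4)$. Hence exactly one of three cases occurs:

* $\tau\ne0$;
* $Q=Q_q$ with $q$ finite, so that $C\ne0$;
* $Q=Q_\infty$.

Since $D=0$, the map $X_k\mapsto(-1)^kX_k$ turns $(\rho,Q)$-fields into $(-\rho,Q)$-fields. So it suffices to classify the laws for $\rho>0$, which we now assume. Note also that (1) and (2) are linear conditions on the law, and $EX_k^2=1$ for all $k$. So mixtures of $(\rho,Q)$-fields are $(\rho,Q)$-fields.

### 4.3 Constant modulus: case (i)

Suppose $\tau\ne0$. By (12), $X_k^2=M_k$ is a martingale, so $E(|X_{k+1}|\mid\mathcal F_k)\le|X_k|$. By time reversal, $E|X_k|\le E|X_{k+1}|$. So the first inequality is an equality, and $E(|X_{k+1}|-|X_k|)^2=0$. Thus $|X_k|=\eta$ does not depend on $k$.

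Now consider any $(\rho,Q)$-field with $|X_k|=\eta$ for all $k$. On $\{\eta>0\}$ put $\varepsilon_k=X_k/\eta$. By (10) and (8), $E(\varepsilon_{k+1}\mid\mathcal F_k)=\rho\varepsilon_k$ and $E(\varepsilon_k\mid\eta)=0$. So, given $\eta$, the sequence $\varepsilon$ is the stationary symmetric two-state chain.

This chain satisfies (1). Its conditional mean is $0$ between unequal neighbours. Between two neighbours equal to 1 it is
$$\frac{(1+\rho)^2-(1-\rho)^2}{(1+\rho)^2+(1-\rho)^2}=2a.$$

Condition (2) reads $\eta^2=2A\eta^2+B\eta^2\varepsilon_{k-1}\varepsilon_{k+1}+C$. Both signs of $\varepsilon_{k-1}\varepsilon_{k+1}$ occur. So (2) is equivalent to $B=0$, $C=1-2A$ and $(1-2A)(\eta^2-1)=0$. This is (i).

### 4.4 Finite $q$: restrictions and case (ii)

Let $Q=Q_q$ with $q$ finite. By (12), $M_k=1$. By (10), time reversal and Lemma 2, all moments are finite.

Put $[n]=1+q+\dots+q^{n-1}$. Define the $q$-Hermite polynomials by $H_0=1$, $H_n=0$ for $n<0$, and $xH_n=H_{n+1}+[n]H_{n-1}$. We claim that

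$$E(H_n(X_{k+1})\mid\mathcal F_k)=\rho^nH_n(X_k)\qquad\text{for all }k\in\mathbb Z,\ n\ge0. \tag{13}$$

This is the argument of [1, Lemma 6.3], which we recall. The cases $n\le2$ follow from (10). Assume (13) up to $n\geq2$, take $k=0$ for simplicity, and put

$$d_j=E(H_{n+1}(X_j)\mid\mathcal F_0)-\rho^{j(n+1)}H_{n+1}(X_0),\qquad j=1,2.$$

Compute $E(X_1H_n(X_2)\mid\mathcal F_0)$ by conditioning first on $\mathcal F_1$, or first on $\mathcal O_1$. Expand both results with the recurrence. The terms in $H_{n\pm1}(X_0)$ cancel, leaving $\rho^nd_1=ad_2$.

Do the same for $E(X_1^2H_{n-1}(X_2)\mid\mathcal F_0)$. The terms in $H_{n+1}(X_0)$ and $H_{n-3}(X_0)$ cancel because $\tau=0$. Those in $H_{n-1}(X_0)$ cancel provided
$$C([n]-1)=(2A+B\rho^{-2}-1)[n-1].$$
This holds because $Q_q$ satisfies $2A+B\rho^{-2}-1=qC$. What remains is $\rho^{n-1}d_1=Ad_2$.

Since $a-\rho A=\rho C/(1-\rho^4)\ne0$, the two equations give $d_1=d_2=0$. This proves (13).

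By (13) and its time reversal, $EH_n(X_k)=\rho^{2n}EH_n(X_k)$. So $EH_n(X_k)=0$ for $n\ge1$. For $n=4$ this says $EX_k^4=2+q$. Hence $q\ge-1$. If $q=-1$, then $X_k^2=1$, which is covered by §4.3.

We now use one published result.

**Theorem** ([5, Theorem 2]). *If a probability measure $\mu$ satisfies*
$$\int H_n\,d\mu=\rho^nH_n(y)\quad\text{for all }n\geq1, \tag{14}$$
*then the polynomials defined by $p_{-1}=0$, $p_0=1$ and*
$$p_{n+1}(x)=(x-\rho yq^n)p_n(x)-(1-\rho^2q^{n-1})[n]\,p_{n-1}(x)$$
*are orthogonal with respect to $\mu$.*

In particular, $\int p_n^2\,d\mu=\prod_{j=1}^n(1-\rho^2q^{j-1})[j]$. By (13), the theorem applies to the conditional law of $X_{k+1}$ given $\mathcal F_k$, with $y=X_k$.

If $-1<q\le1$, Carleman's criterion shows that this conditional law, and the law of $X_k$, are determined by their moments. So the law of $X$ is unique. Existence is [1, Proposition 8.1], which constructs a stationary Markov $(\rho,Q_q)$-field for each such $q$. This is (ii).

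If $q>1$, the products above stay nonnegative only if $\rho^2q^m=1$ for some $m\ge1$. Then $\int p_{m+1}^2\,d\mu=0$. So $\mu$ is carried by the zeros of $p_{m+1}$, and (14) has at most one solution for each $y$.

### 4.5 Case (iii)

Here $\rho=e^{-m\delta}$.

**Existence for $m=1$.** Now $a=1/(2\cosh\delta)$ and $1-\rho^2=c^2\sinh^2\delta$. The conditional variance prescribed by $Q_q$ is

$$c^2\sinh^2\delta-a^2(x^2+y^2-2xy\cosh2\delta). \tag{15}$$

Let $Z\sim P_\theta$ and $X_k=c\sinh Z_k$. By the Markov property, it suffices to condition on $Z_{k-1}$ and $Z_{k+1}$. There are two possibilities.

*The neighbours are $z-\delta$ and $z+\delta$, in some order.* Then $Z_k=z$. The identity $\sinh(z-\delta)+\sinh(z+\delta)=2\cosh\delta\sinh z$ gives (1). Also $x^2+y^2-2xy\cosh2\delta=c^2\sinh^22\delta$. So (15) equals zero, as required.

*Both neighbours equal $z$.* Then $Z_k=z\pm\delta$ with probability proportional to
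$$K(z,z\pm\delta)K(z\pm\delta,z)=\frac{e^\delta}{4\cosh z\cosh(z\pm\delta)}.$$
These probabilities are $\cosh(z\mp\delta)/(2\cosh z\cosh\delta)$. With $x=c\sinh z$, the conditional mean of $X_k$ is $x/\cosh\delta=2ax$. The conditional variance is
$$c^2\tanh^2\delta\,\cosh(z-\delta)\cosh(z+\delta)=c^2\sinh^2\delta+x^2\tanh^2\delta,$$
which is (15) at $y=x$.

So (1) and (2) hold. The sequence has at most two distinct marginals, each with all moments, so it is bounded in $L^2$. By (8) applied to a multiple of $X$, we have $EX_jX_k=\lambda\rho^{|j-k|}$ for some $\lambda>0$. Taking expectations in (2) gives $C\lambda=C$, so $\lambda=1$.

**Existence for all $m$.** By the subsampling property, $(c\sinh Z_{mk})_k$ is a $(\rho,Q_q)$-field under each $P_\theta$. Hence it is one under every mixture of the $P_\theta$.

**There are no other fields.** Every real $z$ is an atom of some $\pi_\theta$. Apply (13) to the fields just constructed. It shows that for $y=c\sinh z$, the unique solution of (14) is the image of $K^m(z,\cdot)$ under $c\sinh$.

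Let $X$ be any $(\rho,Q_q)$-field, and put $Z'_k=\operatorname{arsinh}(X_k/c)$. By (13) and time reversal, $Z'$ is a Markov chain with kernel $K^m$ *in both time directions*.

The phase $\Theta=Z_k'-km\delta \pmod{2\delta}$ does not depend on $k$. It is a function of each single $Z_k'$, so conditioning on it changes neither kernel. Given $\Theta=\theta$, let $\mu_k$ be the law of $Z'_k$, which lives on $\theta+km\delta+2\delta\mathbb Z$. Computing the joint law of $(Z_k',Z'_{k+1})$ in both directions gives

$$\mu_k(z)K^m(z,z')=\mu_{k+1}(z')K^m(z',z).$$

By (3), $w(z)K^m(z,z')=w(z')K^m(z',z)$. Hence

$$\frac{\mu_k(z)}{w(z)}=\frac{\mu_{k+1}(z')}{w(z')}\qquad\text{whenever }K^m(z,z')>0 .$$

Both $z$ and $z+2\delta$ lead to $z'=z+m\delta$ with positive probability. So $\mu_k/w$ is constant on its lattice, that is, $\mu_k=\pi_{\theta+km\delta}$. Thus $X$ has the stated form, with $\nu$ the law of $\Theta$. This also shows that the law of $X$ determines $\nu$.

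**Stationarity.** For either sign of $\rho$, the shifted sequence $(X_{k+1})$ is again a $(\rho,Q_q)$-field. Its measure on the circle is the law of
$$\operatorname{arsinh}(X_1/c)\equiv(\operatorname{sgn}\rho)(\Theta+m\delta)\pmod{2\delta}.$$
This gives the stated criterion and completes (iii).

### 4.6 Case (iv)

**Necessity.** Let $Q=Q_\infty$. By Lemma 3, $W_{s,u}=0$ on all intervals, that is,

$$V_{s,u}=\frac u{u-s}\,(Y_s-Y_u)\Big(\frac{Y_s}s-\frac{Y_u}u\Big). \tag{16}$$

We have $EY_t^2=t$, and the times $t_k$ form a geometric sequence. So almost surely $Y_u/u\to0$ as $u\to\infty$, and $Y_s\to0$ as $s\to0$. The nonnegative variables $V_{s,u}$ form a reverse martingale as the interval grows. So they converge almost surely and in $L^1$.

Fix $s$ and let $u\to\infty$ in (16). On $\{Y_s\ne0\}$, the last factor has a nonzero limit, so $Y_u$ has a finite limit. If all the $Y_s$ vanish, this is trivially true. So $\beta=\lim_{u\to\infty}Y_u$ exists almost surely. In the same way, fixing $u$ and letting $s\to0$ shows that $\alpha=\lim_{s\to0}Y_s/s$ exists and is finite. Both limits are $\mathcal T$-measurable.

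Passing to the limit in (16) at either end, or at both ends, gives

$$V_{t,\infty}=\frac{Y_t(Y_t-\beta)}t\ge0,\qquad V_{0,t}=\frac{Y_t(Y_t-\alpha t)}t\ge0,\qquad\frac{\sigma^2}\kappa=-\alpha\beta. \tag{17}$$

By (8), $E(Y_t\mid\mathcal T)=0$ and $E(Y_t^2\mid\mathcal T)=-\alpha\beta t$. Thus $\alpha\beta\le0$ and $E|\alpha\beta|=1$. On $\{\alpha\beta=0\}$ the field vanishes, so $\alpha=\beta=0$ there.

Now work on $\{\alpha\beta<0\}$, and let $t=t_k$. The event $\{Y_t\in\{0,\beta\}\}$ belongs to every $\mathcal O_{t,u}$, and $V_{t,\infty}=0$ on it. So on this event $\xi_j=0$ for all $j>k$, which means that $Y$ is affine from time $t$ on. Since $Y$ has the finite limit $\beta$, we conclude that

$$Y_t\in\{0,\beta\}\ \Longrightarrow\ Y_u=\beta\text{ for all }u\ge t. \tag{18}$$

In particular $Y_t\ne0$, because $\beta\ne0$. Multiplying the two inequalities in (17) therefore gives

$$(Y_t-\beta)(Y_t-\alpha t)\ge0 .$$

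The conditional expectation of this product given $\mathcal T$ is $-\alpha\beta t+\alpha\beta t=0$. (To justify the expansion, restrict to tail events on which $\alpha$ and $\beta$ are bounded.) Hence $Y_t\in\{\alpha t,\beta\}$ almost surely.

By (18) and the limits at both ends, there is an integer $\zeta$ such that $Y_{t_k}=\alpha t_k$ for $k<\zeta$, and $Y_{t_k}=\beta$ for $k\ge\zeta$. Finally, $E(Y_{t_k}\mid\mathcal T)=0$ gives
$$P(\zeta>k\mid\mathcal T)=\frac{|\beta|}{|\alpha|t_k+|\beta|}.$$
This is the stated form. The pair $(\alpha,\beta)$ is a function of the path, so its law is determined by the law of $X$.

**Existence.** Fix $\alpha>0>\beta$; the other sign pattern is symmetric. Put $\ell_t=\alpha t-\beta$, so that $P(Y_t=\alpha t)=|\beta|/\ell_t$ and $EY_t^2=|\alpha\beta|t$. Let $s<t<u$ be consecutive times, and condition on all values other than $Y_t$.

If $Y_s=\beta$ or $Y_u=\alpha u$, then $Y_t$ equals the linear interpolation of $Y_s$ and $Y_u$. In this case $\Pi_{s,u}=0$.

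Otherwise $Y_s=\alpha s$ and $Y_u=\beta$, so $\Pi_{s,u}=-s\ell_s\ell_u/(u-s)^2$. Then $Y_t-\beta$ equals $\ell_t$ or $0$, with respective probabilities

$$\frac{\ell_t^{-1}-\ell_u^{-1}}{\ell_s^{-1}-\ell_u^{-1}}=\frac{(u-t)\ell_s}{(u-s)\ell_t}\qquad\text{and}\qquad\frac{(t-s)\ell_u}{(u-s)\ell_t}.$$

The conditional mean of $Y_t$ is $\beta+(u-t)\ell_s/(u-s)$, which is again the linear interpolation. The conditional variance is $(u-t)(t-s)\ell_s\ell_u/(u-s)^2$.

In both cases the conditional variance equals $-(u-t)(t-s)\Pi_{s,u}/s$. By the substitution in the proof of Lemma 3, these statements are exactly (1) and (2) with $Q=Q_\infty$.

The zero field also satisfies (1) and (2), since $Q_\infty(0,0)=0$. Both conditions are preserved when we mix over $(\alpha,\beta)$, and the mixture has $EX_k^2=E|\alpha\beta|=1$. This proves (iv) and completes the proof of Theorem A. ∎
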